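\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Riesz bases for strongly continuous groups\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that the generalized eigenvectors of the generator of a
  strongly continuous group span a dense subspace of a Hilbert space, and
  that its eigenvalues form a union of $K$ sequences, each with a uniform
  gap. Zwart proved that the generator then has a Riesz family of spectral
  projections of rank at most $K$. For $K=1$ the eigenvectors form a Riesz
  basis. We give an elementary and self-contained proof. After a change of
  inner product the theorem reduces to an inequality for matrices, which
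  follows from a telescoping sum and a determinant. We use no
  ${\mathcal H}^{\infty}$-calculus, no interpolation theorem and no result
  on families of exponentials. Multiple and clustered eigenvalues are
  covered by the same estimate as simple ones.
\end{abstract}

\section{Introduction and main results}

Throughout, $H$ is a complex Hilbert space, and $A$ with domain
$D(A)\subset H$ generates a $C_0$-group $(T(t))_{t\in{\mathbb R}}$ on $H$.
For ease of notation we take $H$ to be infinite-dimensional. A sequence
$\{\phi_n\}_{n\in{\mathbb N}}$ is a {\em Riesz basis} of $H$ if it spans a
dense subspace and there is a $C>0$ such that
\begin{equation}
  \label{eq:basis}
  C^{-1}\sum_{n=1}^N|c_n|^2\leq\Big\|\sum_{n=1}^N c_n\phi_n\Big\|^2
  \leq C\sum_{n=1}^N|c_n|^2
\end{equation}
for all $N$ and all scalars $c_n$. A Riesz basis of eigenvectors splits the
equation $\dot x(t)=Ax(t)$ into scalar equations, and so one would like to
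recognize it from the position of the eigenvalues.

Xu and Yung \cite{XuYu05} gave such a criterion for semigroup generators
with separated eigenvalues of bounded multiplicity in a vertical strip,
using basis properties of exponentials. Zwart \cite{Zwar10} treated groups
and allowed the eigenvalues to cluster. His proof rests on the bounded
${\mathcal H}^{\infty}$-calculus of a group generator \cite{BoLa94,Haas04},
on Carleson's interpolation theorem, on an extension of that theorem to
clusters and derivatives, and on Wermer's characterization of Riesz
families. Closely related is the older theory of bases of root vectors for
dissipative operators and contractions, see Markus \cite{Mark60}, Treil
\cite{Trei97}, and in particular Katsnelson \cite{Kats67}, who obtains the
basis property from a Carleson condition on the eigenvalues. For
contractive matrices with distinct eigenvalues, a bound on the condition
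number of the eigenvectors is derived in \cite[Section 2]{BGGRSW20} from
bounded interpolation and von~Neumann's inequality.

Our approach avoids interpolation. We multiply together the Cayley
transforms of $A$ which belong to the eigenvalues outside one cluster.
A telescoping sum shows that these products are square summable over the
clusters, and a determinant shows that each product dominates the spectral
projection of its cluster. From semigroup theory we need only that a group
is exponentially bounded, that its generator is closed, and that orbits
starting in $D(A)$ solve the differential equation, see \cite{EnNa00}.

The two results that we prove are Theorems 1.1 and 1.6 of \cite{Zwar10}.

\begin{theorem}
  \label{T1}
  Let $A$ generate a $C_0$-group on $H$, and let $\lambda_n$,
  $n\in{\mathbb N}$, be its eigenvalues, with normalized eigenvectors
  $\phi_n$. Assume that
  \begin{enumerate}
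  \item the vectors $\phi_n$ span a dense subspace of $H$;
  \item the eigenvalues have a {\em uniform gap}, that is,
    $\inf_{n\neq m}|\lambda_n-\lambda_m|>0$.
  \end{enumerate}
  Then $\{\phi_n\}_{n\in{\mathbb N}}$ is a Riesz basis of $H$.
\end{theorem}

When eigenvalues approach each other, their eigenvectors may become almost
parallel, see \cite[Example 1.3]{Zwar10}. One then has to work with
subspaces instead of single vectors.

\begin{definition}
  A sequence of projections $\{P_n\}_{n\in{\mathbb N}}$ on $H$ is called a
  {\em Riesz family} if for some $C>0$ and all $x\in H$
  \begin{equation}
    \label{eq:family}
    C^{-1}\|x\|^2\leq\sum_n\|P_nx\|^2\leq C\|x\|^2 .
  \end{equation}
\end{definition}

\begin{theorem}
  \label{T2}
  Let $A$ generate a $C_0$-group on $H$, and let $\lambda_j$,
  $j\in{\mathbb N}$, be its eigenvalues, repeated according to algebraic
  multiplicity. Assume that
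  \begin{enumerate}
  \item the generalized eigenvectors span a dense subspace of $H$;
  \item the sequence $\{\lambda_j\}$ can be split into $K$ subsequences,
    each of which has a uniform gap.
  \end{enumerate}
  Then $A$ has spectral projections $P_n$, $n\in{\mathbb N}$, such that
  \begin{enumerate}
  \item $\sum_{n=1}^N P_nx\to x$ as $N\to\infty$, for every $x\in H$;
  \item every $P_n$ has rank at most $K$;
  \item $\{P_n\}_{n\in{\mathbb N}}$ is a Riesz family.
  \end{enumerate}
  Moreover, $\sigma(A)=\{\lambda_j\mid j\in{\mathbb N}\}$ and the resolvent
  of $A$ is compact.
\end{theorem}

\section{Cayley transforms for groups}

First we pass to the Lyapunov inner product. This is a standard device; for
its use with groups see \cite{Haas04,Zwar01}.

\begin{lemma}
  \label{L:norm}
  Let $A$ generate a $C_0$-group on $H$. There are an equivalent inner
  product $\langle\cdot,\cdot\rangle_1$ on $H$ and numbers $\alpha,a,b>0$
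  such that
  \[
    a\|x\|_1^2\leq\re\langle(A+\alpha I)x,x\rangle_1\leq b\|x\|_1^2,
    \qquad x\in D(A).
  \]
  In particular, the eigenvalues of $A+\alpha I$ lie in the strip
  $a\leq\re s\leq b$.
\end{lemma}
{\bf Proof}: Choose $M,\omega>0$ with $\|T(t)\|\leq Me^{\omega|t|}$, take
$\alpha>\omega$, and put $U(t)=e^{-\alpha t}T(-t)$. For $t\geq0$ we have
\[
  M^{-1}e^{-(\alpha+\omega)t}\|x\|\leq\|U(t)x\|
  \leq Me^{-(\alpha-\omega)t}\|x\| .
\]
Hence $\langle x,y\rangle_1=\int_0^\infty\langle U(t)x,U(t)y\rangle\,dt$ is
an equivalent inner product. For $x\in D(A)$,
\[
  2\re\langle(A+\alpha I)x,x\rangle_1
  =-\int_0^\infty\frac{d}{dt}\|U(t)x\|^2\,dt=\|x\|^2,
\]
and the claim follows from the equivalence of the norms. \hfill$\Box$
\medskip

The remainder of this section is linear algebra. If $G$ is an invertible
operator on a Hilbert space of dimension $k$, then
\begin{equation}
  \label{eq:det}
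  \|G^{-1}\|\leq\frac{\|G\|^{k-1}}{|\det G|} .
\end{equation}
Indeed, $|\det G|$ is the product of the singular values, of which the
largest is $\|G\|$ and the smallest is $1/\|G^{-1}\|$.

The next theorem is the heart of the paper. Note that its constant does not
involve the dimension.

\begin{theorem}
  \label{T:matrix}
  Let $F$ be an operator on a finite-dimensional Hilbert space $E$, and let
  $a,b>0$ be such that
  \begin{equation}
    \label{eq:strip}
    a\|x\|^2\leq\re\langle Fx,x\rangle\leq b\|x\|^2,\qquad x\in E.
  \end{equation}
  Divide the eigenvalues of $F$, repeated according to algebraic
  multiplicity, into lists $\Lambda_1,\dots,\Lambda_N$, and suppose that
  \begin{equation}
    \label{eq:delta}
    \prod_{\lambda\in\Lambda_n}\
    \prod_{\substack{m\leq N\\ m\neq n}}\ \prod_{\mu\in\Lambda_m}
    \left|\frac{\lambda-\mu}{\lambda+\overline{\mu}}\right|\geq\delta>0,
    \qquad n=1,\dots,N.
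  \end{equation}
  Then the spectral projections $P_n$ of $F$ belonging to $\Lambda_n$
  satisfy (\ref{eq:family}) on $E$, with $C=b/(a\delta^2)$.
\end{theorem}
{\bf Proof}: {\em Step 1: Cayley transforms.} For an operator $Q$ on $E$ we
write $\Delta(Q,y)=\|y\|^2-\|Qy\|^2$, and for $\re\mu>0$ we put
\[
  Q_\mu=(F-\mu I)(F+\overline{\mu}I)^{-1}.
\]
The inverse exists by (\ref{eq:strip}). With $u=(F+\overline{\mu}I)^{-1}y$
we find
\begin{equation}
  \label{eq:defect}
  \Delta(Q_\mu,y)=\|Fu+\overline{\mu}u\|^2-\|Fu-\mu u\|^2
  =4\,(\re\mu)\,\re\langle Fu,u\rangle .
\end{equation}
In particular, $Q_\mu$ is a contraction. Now let $S$ be any contraction
which commutes with $F$. Replacing $y$ by $Sy$ replaces $u$ by $Su$, and
$\re\langle FSu,Su\rangle\leq b\|u\|^2\leq\frac ba\re\langle Fu,u\rangle$.
Thus
\begin{equation}
  \label{eq:key}
  \Delta(Q,Sy)\leq\frac ba\,\Delta(Q,y),\qquad y\in E,
\end{equation}
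holds for $Q=Q_\mu$. Since $\Delta(Q'Q,y)=\Delta(Q,y)+\Delta(Q',Qy)$, and
since $S$ commutes with every $Q_\mu$, it also holds for every product of
such operators.

{\em Step 2: the telescoping sum.} Define the commuting contractions
\[
  \Theta_n=\prod_{\mu\in\Lambda_n}Q_\mu,\qquad
  B_n=\prod_{m\neq n}\Theta_m .
\]
By the Cayley--Hamilton theorem, $\Theta_n$ vanishes on $V_n=P_nE$. As
$E=V_1\oplus\dots\oplus V_N$, this gives $\Theta_nB_n=0$ and $B_n=B_nP_n$.

Fix $x\in E$, and put $y_0=x$ and $y_n=\Theta_ny_{n-1}$. Then
$B_nx=Sy_{n-1}$ with $S=\Theta_{n+1}\cdots\Theta_N$, where an empty product
is the identity. So by (\ref{eq:key})
\[
  \|B_nx\|^2=\Delta(\Theta_n,B_nx)\leq\frac ba\,\Delta(\Theta_n,y_{n-1})
  =\frac ba\left(\|y_{n-1}\|^2-\|y_n\|^2\right).
\]
Summing over $n$ we obtain $\sum_n\|B_nx\|^2\leq\frac ba\|x\|^2$.

{\em Step 3: the determinant.} The restriction of $B_n$ to $V_n$ is a
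contraction. It is a rational function of $F|_{V_n}$, whose eigenvalues are
listed in $\Lambda_n$, and so the modulus of its determinant is the product
in (\ref{eq:delta}). By (\ref{eq:det}) its inverse has norm at most
$1/\delta$. Hence $\delta\|P_nx\|\leq\|B_nP_nx\|=\|B_nx\|$, and Step 2 gives
\begin{equation}
  \label{eq:upper}
  \sum_n\|P_nx\|^2\leq C\|x\|^2 .
\end{equation}

{\em Step 4: the adjoint.} The operator $F^*$ and the complex conjugates of
the lists $\Lambda_n$ satisfy (\ref{eq:strip}) and (\ref{eq:delta}) with the
same constants, and the corresponding spectral projections are $P_n^*$. So
(\ref{eq:upper}) holds for $P_n^*$ as well. By the Cauchy--Schwarz
inequality,
\[
  \|x\|^2=\sum_n\langle P_nx,P_n^*x\rangle
  \leq\Big(\sum_n\|P_nx\|^2\Big)^{1/2}C^{1/2}\|x\| ,
\]
which is the lower bound in (\ref{eq:family}). \hfill$\Box$

\section{Clustered sequences}

For sequences in a strip, condition (\ref{eq:delta}) can be checked by
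counting.

\begin{lemma}
  \label{L:cluster}
  Let $\{\mu_j\}_{j\in{\mathbb N}}$ satisfy $0<a\leq\re\mu_j\leq b$. Suppose
  that it can be split into $K$ subsequences such that any two terms of the
  same subsequence have distance at least $d>0$. Then the terms can be
  divided into lists $\Lambda_n$, $n\in{\mathbb N}$, called {\em clusters},
  such that
  \begin{enumerate}
  \item every cluster has at most $K$ terms and diameter less than $d$, and
    equal terms lie in the same cluster;
  \item inequality (\ref{eq:delta}) holds for every $N$, with a $\delta>0$
    which depends only on $a$, $b$, $d$ and $K$.
  \end{enumerate}
\end{lemma}
{\bf Proof}: Join the indices $j$ and $k$ by an edge when
$|\mu_j-\mu_k|<d/K$, and let the clusters be given by the connected
components of this graph. A component with more than $K$ vertices would
contain a connected set of exactly $K+1$ vertices. The corresponding terms
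have mutual distances less than $d$, and two of them belong to the same
subsequence, which is impossible. So every component has at most $K$
vertices, and the first assertion follows.

A rectangle $[a,b]+i[s,s+1]$ can be covered by a fixed number of sets of
diameter less than $d$. Hence it contains at most $L$ terms, with $L$
independent of $s$. Fix $\lambda\in\Lambda_n$, and let $\mu$ run through the
terms of the other clusters. Then $|\lambda-\mu|\geq d/K$, and for each
integer $\ell\geq0$ at most $2L$ terms satisfy
$\ell\leq|\im(\lambda-\mu)|<\ell+1$. Therefore
\[
  \sum_\mu\frac1{|\lambda-\mu|^2}
  \leq2L\Big(\frac{K^2}{d^2}+\sum_{\ell\geq1}\frac1{\ell^2}\Big)=:\gamma .
\]
Furthermore,
\[
  \left|\frac{\lambda+\overline{\mu}}{\lambda-\mu}\right|^2
  =1+\frac{4\re\lambda\,\re\mu}{|\lambda-\mu|^2}
  \leq\exp\Big(\frac{4b^2}{|\lambda-\mu|^2}\Big).
\]
Multiplying over the $\mu$ which occur in (\ref{eq:delta}) and over the at
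most $K$ terms $\lambda$ of $\Lambda_n$, we obtain (\ref{eq:delta}) with
$\delta=\exp(-2Kb^2\gamma)$. \hfill$\Box$

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Both theorems follow by applying Theorem \ref{T:matrix} on
finite-dimensional invariant subspaces of $A$.
\medskip

\noindent{\bf Proof of Theorem \ref{T1}}:
Take $\alpha$ and $\langle\cdot,\cdot\rangle_1$ from Lemma \ref{L:norm}.
Lemma \ref{L:cluster} applies to $\mu_n=\lambda_n+\alpha$ with $K=1$, so the
clusters are the single points $\mu_n$. Apply Theorem \ref{T:matrix} to the
restriction of $A+\alpha I$ to the span of $\phi_1,\dots,\phi_N$, equipped
with the new inner product. For $x=\sum_{n=1}^Nc_n\phi_n$ it gives
\[
  C^{-1}\|x\|_1^2\leq\sum_{n=1}^N\|c_n\phi_n\|_1^2\leq C\|x\|_1^2,
\]
with $C$ independent of $N$. Since the two norms are equivalent and
$\|\phi_n\|=1$, this is (\ref{eq:basis}) with another constant.
\hfill$\Box$
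\medskip

\noindent{\bf Proof of Theorem \ref{T2}}:
The statement is not affected by shifting $A$ or by passing to an
equivalent inner product. So by Lemma \ref{L:norm} we may assume that
\begin{equation}
  \label{eq:A}
  a\|x\|^2\leq\re\langle Ax,x\rangle\leq b\|x\|^2,\qquad x\in D(A).
\end{equation}
Divide the eigenvalues into clusters $\Lambda_n$ as in Lemma
\ref{L:cluster}, and let $V_n$ be the span of the generalized eigenvectors
belonging to $\Lambda_n$. This is an $A$-invariant subspace of $D(A)$ of
dimension at most $K$. The algebraic sum $D$ of the $V_n$ is direct, and it
is dense in $H$. For $x\in D$ let $P_nx$ be the component of $x$ in $V_n$.

Theorem \ref{T:matrix}, applied to $A$ on $V_1\oplus\dots\oplus V_N$ for
every $N$, shows that (\ref{eq:family}) holds on $D$. Hence the map
$x\mapsto\{P_nx\}_n$ extends by continuity to a map from $H$ into
$\ell^2({\mathbb N};H)$, and (\ref{eq:family}) holds on $H$. The extended
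$P_n$ is a projection onto $V_n$, and $P_nP_m=0$ for $n\neq m$. Applying
(\ref{eq:family}) to the vector $x-\sum_{n\leq N}P_nx$, we find
\[
  \Big\|x-\sum_{n\leq N}P_nx\Big\|^2\leq C\sum_{n>N}\|P_nx\|^2\to0 .
\]
So the $P_n$ have the three listed properties.

It remains to determine the spectrum, and to check that the $P_n$ are
spectral projections in the strict sense, that is, contour integrals of the
resolvent. Let $A_n=A|_{V_n}$, and let $\tau_n$ be the imaginary part of a
point of $\Lambda_n$. Bounded sets contain only finitely many $\lambda_j$,
so $|\tau_n|\to\infty$. By (\ref{eq:A}) the operator
$G=(A_n-i\tau_nI)^{-1}$ has norm at most $1/a$. Its eigenvalues have modulus
at least $1/(b+d)$, because $\Lambda_n$ has diameter less than $d$. Hence
(\ref{eq:det}) shows that $\sup_n\|A_n-i\tau_nI\|<\infty$. If $z$ is not an
eigenvalue of $A$, it follows that $\|(zI-A_n)^{-1}\|\to0$. By
(\ref{eq:family}) the series
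\[
  R=\sum_n(zI-A_n)^{-1}P_n
\]
then converges in operator norm, and so $R$ is compact. Since $A$ is closed
and $\sum_nP_nx=x$, we have $Rx\in D(A)$ and $(zI-A)Rx=x$ for all $x\in H$.
As $zI-A$ is injective, we conclude that $z\in\rho(A)$ and $R=(zI-A)^{-1}$.

Thus $\Lambda_n$ is an isolated part of $\sigma(A)$. On $V_m$ the resolvent
equals $(zI-A_m)^{-1}$, so the spectral projection of $A$ for $\Lambda_n$ is
the identity on $V_n$ and zero on $V_m$ for $m\neq n$. By the density of $D$
it equals $P_n$. \hfill$\Box$

\section{Closing remarks}

The density assumption was not used to prove (\ref{eq:family}) on $D$.
Without it, one still obtains a Riesz family on the closed span of the
generalized eigenvectors. The constants depend only on the growth constants
$M$ and $\omega$ of the group, on the gap $d$, and on $K$. For examples
which show that the assumptions of Theorem \ref{T2} cannot be omitted, we
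refer to \cite{SkMa21,Zwar10}.

Several ingredients of Theorem \ref{T:matrix} are classical. Summing
(\ref{eq:defect}) along a product of Cayley transforms is the computation
behind the Takenaka--Malmquist system and behind the ADI iteration for
Lyapunov equations; for the latter see \cite{OpRW13}. The scalar counterpart
of (\ref{eq:upper}) is Carleson's inequality for uniformly separated
sequences, of which Neville \cite{Nevi77} gave a short proof. Inequality
(\ref{eq:det}) is well known, see \cite[Section I.4]{Kato76}, and the duality
in Step 4 goes back to Bari, see \cite[Chapter VI]{GoKr69}. What we have not
met in the literature is the use of (\ref{eq:key}) together with the
determinant bound to estimate the spectral projections. These two steps take
over the roles that the functional calculus and the interpolation theorems
have in \cite{Zwar10}.

If the eigenvalues in Theorem \ref{T1} lie on one vertical line, then that
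theorem can also be obtained by integrating $\|T(t)x\|^2$ over a long
interval and using Ingham's inequalities \cite{Ingh36}. To reach Theorem
\ref{T2} along that road one first needs the corresponding inequalities for
complex, clustered and repeated exponents, see \cite{AvIv95}. In the proof
above, the only change from $K=1$ to general $K$ in Theorem \ref{T:matrix} is
the size of the determinant in Step 3.

\end{document}
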